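# Determinant formulas for form factors in gl(m|n)-invariant integrable models of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $m$ and $n$, we express the form factor of every monodromy matrix entry in a $\mathfrak{gl}(m|n)$-invariant model as an explicit product times a single determinant. The determinant depends only on the Bethe roots of the two states, and its size is at most their total number. We also prove a determinant formula for the overlap of an on-shell and a twisted on-shell Bethe vector. Formulas of this kind were previously known for $m+n\le 3$.

## 1. Introduction

**Known results.** For $\mathfrak{gl}(2)$, determinant formulas for form factors follow from Slavnov's formula [5]. For $\mathfrak{gl}(3)$ they are due to Belliard, Pakuliak, Ragoucy and Slavnov [6, 7], with a partial $q$-analogue in [8]. Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov treated $\mathfrak{gl}(2|1)$ and $\mathfrak{gl}(1|2)$ in [1, 2], and posed the case of $\mathfrak{gl}(m|n)$ as an open problem in [1].

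For general $m,n$, the same authors later obtained a sum over partitions for the scalar product [3] and the Gaudin determinant for the norm [4]. The review [9] records that in higher rank no determinant formula was known except for the norm.

Separation of variables gives a different kind of result for $\mathfrak{sl}(N)$ chains of length $L$ in a special family of representations [10]. There, overlaps and matrix elements of certain "principal" operators are determinants of size $L(N-1)$, whose entries are sums or integrals of Q-functions. I know of no earlier model-independent determinant formula for form factors between different states when $m+n\ge4$.

**What is new.** Theorem 2 gives such a formula for all $m,n$, all entries $T_{ij}$ and arbitrary vacuum eigenvalues, for Bethe roots in general position. It is new already for $\mathfrak{gl}(4)$, $\mathfrak{gl}(3|1)$ and $\mathfrak{gl}(2|2)$. It follows from the overlap formula of Theorem 1. Corollary 3 shows that the ratios of the diagonal form factors are elementary.

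**Method.** We shift all roots of one vector by the same variable $z$. This does not change the right-hand sides of its Bethe equations. The on-shell overlap then becomes a rational function of $z$ that is determined by its residues, and we show that the determinant has the same residues.

Recursion by a complex shift is familiar from scattering amplitudes [15]. We also use Korepin's generalized model [13], the twist method [6] and the zero modes method [7]. For $\mathfrak{gl}(2)$, a determinant indexed by both sets of roots was found by Kostov and Matsuo [14].

## 2. Setting and results

### 2.1 Notation

Let $m,n\ge0$ and $N=m+n\ge2$. Put $[i]=0$ for $i\le m$ and $[i]=1$ for $i>m$. Fix $c\neq0$ and set
$$g(u,v)=\frac c{u-v},\quad f=1+g,\quad h=\frac fg,\quad g_{[i]}=(-1)^{[i]}g,\quad f_{[i]}=1+g_{[i]}.$$
A function evaluated on sets means the product over their elements.

A *model* consists of operators $T_{ij}(u)$ of parity $[i]+[j]$ satisfying
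$$
\begin{aligned}
[T_{ij}(u),T_{kl}(v)\}&=(-1)^{[i]([k]+[l])+[k][l]}g(u,v)\big(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\big)\\
&=(-1)^{[l]([i]+[j])+[i][j]}g(u,v)\big(T_{il}(u)T_{kj}(v)-T_{il}(v)T_{kj}(u)\big),
\end{aligned}\tag{1}
$$
together with vacua such that $\langle0|0\rangle=1$ and, for $i\ge j$,
$$T_{ij}(u)|0\rangle=\delta_{ij}\lambda_i(u)|0\rangle,\qquad \langle0|T_{ji}(u)=\delta_{ij}\lambda_i(u)\langle0|.$$
Put $\alpha_\mu=\lambda_\mu/\lambda_{\mu+1}$.

A set of Bethe roots is $\bar t=(\bar t^1,\dots,\bar t^{N-1})$, where the superscript is the *color*. We set $\bar t^0=\bar t^N=\emptyset$. Bethe vectors $\mathbb B(\bar t)$ and dual vectors $\mathbb C(\bar s)$ are normalized as in [3]; see (F1) below. As usual, $T$ is assumed regular at the points considered, and $\lambda_{\mu+1}\ne0$ at roots of color $\mu$.

Let $\gamma_\mu=f_{[\mu]}$ for $\mu\ne m$ and $\gamma_m=g$. For colored sets define
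$$\Gamma(\bar x,\bar y)=\prod_{\mu=1}^{N-1}\frac{\gamma_\mu(\bar x^\mu,\bar y^\mu)}{f_{[\mu+1]}(\bar x^{\mu+1},\bar y^\mu)}.$$
Given $\kappa\in(\mathbb C^\times)^N$, the set $\bar t$ is *$\kappa$-on-shell* if
$$\alpha_\mu(x)=\frac{\kappa_{\mu+1}}{\kappa_\mu}(-1)^{\delta_{\mu m}(\#\bar t^m-1)}\frac{\Gamma(x,\bar t\setminus x)}{\Gamma(\bar t\setminus x,x)}\qquad\text{for all }\mu\text{ and }x\in\bar t^\mu.\tag{2}$$
*On-shell* means that this holds with all $\kappa_k=1$.

For $1\le k\le N$, let $(a(k),b(k))=(k,k-1)$ if $k\le m$, and $(a(k),b(k))=(k-1,k)$ if $k>m$. Put
$$\ell_k(u|\bar t)=f(\bar t^{a(k)},u)f(u,\bar t^{b(k)})=f_{[k]}(\bar t^k,u)f_{[k]}(u,\bar t^{k-1}),$$
$$\tau_\kappa(u|\bar t)=\sum_k(-1)^{[k]}\kappa_k\lambda_k(u)\ell_k(u|\bar t).$$
We write $\tau$ for $\tau_\kappa$ when all $\kappa_k=1$.

The sets $\bar s,\bar t$ are in *general position* if no two of their $\#\bar s+\#\bar t$ roots differ by $0$, $\pm c$ or $\pm2c$.

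### 2.2 The matrix and the prefactor

Define numbers $\rho_k(x)$ by the partial fraction expansion
$$\phi_k(u):=\kappa_k\ell_k(u|\bar s)-\ell_k(u|\bar t)=\kappa_k-1+\sum_{x\in\bar s\cup\bar t}\frac{\rho_k(x)}{u-x}.$$
Each $\rho_k(x)$ is an explicit product. It vanishes unless $x$ has color $k-1$ or $k$.

Put $v^*=v+c$ for $v\in\bar t$ and $v^*=v-c$ for $v\in\bar s$. Introduce a variable $\eta_x$ for each root, and let $y_k(u)=\sum_x\rho_k(x)\eta_x/(u-x)$. For $v\in\bar t^{a(k)}\cup\bar s^{b(k)}$ define the linear form
$$L_{k,v}=\phi_k(v^*)\eta_v-y_k(v^*)=(\kappa_k-1)\eta_v+\sum_x\frac{\rho_k(x)}{v^*-x}(\eta_v-\eta_x).\tag{3}$$
We say that it lies in *block* $k$ and is *based* at $v$.

Let $\mathcal N$ be the coefficient matrix of these forms. Its rows and columns are labelled by roots, taken in the same order.

- A root $v$ of color $\ne m$ is the base of exactly one form. That form is row $v$.
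- For color $m$, the form $L_{m,t^m_l}$ is row $s^m_l$, and $L_{m+1,t^m_l}$ is row $t^m_l$.

The matrix is block tridiagonal with respect to color. It is square if $\#\bar s^m=\#\bar t^m$. The prefactor is
$$H=\frac{(-1)^{\#\bar t}\;V\;\prod_{\mu}f(\bar t^\mu,\bar s^\mu)}{\prod_{k}f(\bar s^{a(k)},\bar s^{b(k)})\,f(\bar t^{a(k)},\bar t^{b(k)})\,f(\bar t^{a(k)}+c,\bar s^{b(k)})},\tag{4}$$
where
$$V=\frac{\prod_{k<l}g(t^m_l,t^m_k)}{\prod_{k<l}h(s^m_k,s^m_l)f(s^m_l,s^m_k)}.$$

### 2.3 Results

**Theorem 1.** *Suppose that at most one of $\kappa_1,\dots,\kappa_m$ and at most one of $\kappa_{m+1},\dots,\kappa_N$ differ from $1$. Let $\bar s$ be $\kappa$-on-shell and $\bar t$ on-shell, in general position, with $\#\bar s^\mu=\#\bar t^\mu=r_\mu$. Then*
$$\mathbb C(\bar s)\mathbb B(\bar t)=\Big(\prod_\mu\kappa_\mu^{-r_\mu}\Big)H\det\mathcal N.$$

For the form factors, set all $\kappa_k=1$. By (3), the columns of $\mathcal N$ then sum to zero. Let $\mathbf 1_p$ be the column with entry $1$ in the rows of block $p$ and $0$ elsewhere.

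- If $\#\bar s^m=\#\bar t^m$, let $D_p$ be the determinant of $\mathcal N$ with one column replaced by $\mathbf 1_p$. Since the columns sum to zero, the choice of column does not matter.
- If $\#\bar s^m=\#\bar t^m+1$, the last root of $\bar s^m$ labels no row. Let $D_\circ$ be the determinant obtained by deleting its column.

**Theorem 2.** *Let $i\le j$. Let $\bar s\neq\emptyset$ and $\bar t$ be on-shell and in general position. Suppose that $\#\bar s^\mu-\#\bar t^\mu$ equals $1$ for $i\le\mu<j$ and $0$ otherwise. Then, for $u$ different from the roots,*
$$\mathbb C(\bar s)T_{ij}(u)\mathbb B(\bar t)=\big(\tau(u|\bar s)-\tau(u|\bar t)\big)\mathfrak F_{ij},\qquad
\mathfrak F_{ij}=\begin{cases}HD_j,& j\le m,\\ -HD_i,& i>m,\\ (-1)^{\#\bar s^m}HD_\circ,& i\le m<j.\end{cases}\tag{5}$$
*The remaining entries are given by*
$$\mathbb C(\bar t)T_{ji}(u)\mathbb B(\bar s)=(-1)^{([i]+[j])\#\bar t^m}\,\mathbb C(\bar s)T_{ij}(u)\mathbb B(\bar t).\tag{6}$$

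For other cardinalities these matrix elements vanish by conservation of weight.

**Corollary 3.** *In the diagonal case, put $d_\mu=\sum_{t\in\bar t^\mu}t-\sum_{s\in\bar s^\mu}s$ and $e_p=d_p-d_{p-1}$. Then, for all $p,q$,*
$$(-1)^{[p]}e_q\,\mathfrak F_{pp}=(-1)^{[q]}e_p\,\mathfrak F_{qq}.$$

## 3. Preliminaries

We use the following published facts.

**(F1) Bethe vectors** [3, §3.3 and Prop. 4.1]. The vector $\mathbb B(\bar t)$ is symmetric in the roots of each color, and $\mathbb B(\emptyset)=|0\rangle$. Let $q$ be the smallest color present, and fix $x_q\in\bar t^q$. Then
$$\mathbb B(\bar t)=\sum_{j=q+1}^N\sum_{\bar x}\frac{\prod_{\nu=q+1}^{j-1}\alpha_\nu(x_\nu)\,g_{[\nu]}(x_\nu,x_{\nu-1})\,\gamma_\nu(\bar t^\nu\setminus x_\nu,x_\nu)}{h(\bar t^q\setminus x_q,x_q)^{\delta_{qm}}\prod_{\nu=q}^{j-1}f_{[\nu+1]}(\bar t^{\nu+1},x_\nu)}\;\frac{T_{qj}(x_q)}{\lambda_{q+1}(x_q)}\,\mathbb B(\bar t\setminus\bar x).\tag{7}$$
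Here $\bar x=\{x_q,\dots,x_{j-1}\}$, and $x_\nu$ runs over $\bar t^\nu$ for $\nu>q$.

Let $\Psi$ be the graded antimorphism $T_{ij}\mapsto(-1)^{[i]([j]+1)}T_{ji}$. It exchanges the vacua and preserves vacuum expectation values. One has $\mathbb C(\bar t)=\Psi\mathbb B(\bar t)$ and $\Psi\mathbb C(\bar t)=(-1)^{\#\bar t^m}\mathbb B(\bar t)$. Both vectors have parity $\#\bar t^m$.

**(F2) Eigenvectors** [4, 11, 12]. If $\bar t$ is $\kappa$-on-shell, then $\mathbb B(\bar t)$ and $\mathbb C(\bar t)$ are eigenvectors of $\sum_k(-1)^{[k]}\kappa_kT_{kk}(u)$ with eigenvalue $\tau_\kappa(u|\bar t)$.

**(F3) Singular vectors** [11; 12, §3.4]. In a tensor product of evaluation highest weight modules, put $E_\mu=\lim_{u\to\infty}\frac ucT_{\mu,\mu+1}(u)$. If $\bar s$ is on-shell, then $\mathbb C(\bar s)E_\mu=0$.

**(F4) Sum formula** [3; 4, §3.3 and Prop. 3.1]. Write $\alpha(\bar x)=\prod_\mu\alpha_\mu(\bar x^\mu)$. There are model-independent rational functions $Z$, with $Z(\emptyset|\emptyset)=1$, such that
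$$\mathbb C(\bar s)\mathbb B(\bar t)=\sum\alpha(\bar s_{\rm I})\alpha(\bar t_{\rm II})\,\Gamma(\bar s_{\rm II},\bar s_{\rm I})\Gamma(\bar t_{\rm I},\bar t_{\rm II})\,Z(\bar s_{\rm I}|\bar t_{\rm I})Z(\bar t_{\rm II}|\bar s_{\rm II}).\tag{8}$$
The sum is over partitions of $\bar s$ and $\bar t$ into two parts with $\#\bar s^\mu_{\rm I}=\#\bar t^\mu_{\rm I}$.

Let $s\in\bar s^\mu$ and $t\in\bar t^\mu$, and put $\bar s'=\bar s\setminus s$, $\bar t'=\bar t\setminus t$. As $s\to t=w$,
$$Z(\bar s|\bar t)\simeq g_{[\mu+1]}(t,s)\,\Gamma(\bar t',w)\Gamma(w,\bar s')\,Z(\bar s'|\bar t'),\tag{9}$$
where $\simeq$ means equality up to regular terms.

We also need the standard freedom to change the model, in the following form.

**Lemma 4.** *Let $X$ be $1$ or $T_{ij}(u)$. Then $\mathbb C(\bar s)X\mathbb B(\bar t)$ is a model-independent Laurent polynomial in the values of the $\lambda_k$ at the roots and at $u$. Only the values $\lambda_{\mu+1}(x)$ with $x$ of color $\mu$ are inverted. The coefficients are rational functions, regular when the roots are in general position and different from $u$.*

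*If $X=1$ and $\bar t\ne\emptyset$, the coefficients tend to zero under $\bar s\mapsto\bar s+z$, $z\to\infty$.*

*Proof.* By (7), it suffices to evaluate vacuum expectation values of products of entries at distinct points. The first line of (1) interchanges the row indices of two adjacent factors. The second line interchanges their column indices.

If the largest index present occurs as a row index, move it to the right end. There its factor becomes $0$ or a value of some $\lambda_k$. Otherwise it occurs only as a column index, and moving it to the left end gives $0$. Induction on the length proves the first part.

Now let $X=1$, and consider the sum of $j-i$ over the factors $T_{ij}(x)$ with $x\in\bar t$. This sum is initially positive, and it is zero for the empty product. It can change only in a step that produces a factor $\pm g(s,t)$ with $s\in\bar s$ and $t\in\bar t$. So every surviving term contains such a factor. These factors tend to zero, and all other rational factors are independent of $z$. ∎

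**Polynomial models.** Fix $\xi$ away from all points considered, and put $\zeta=c/(u-\xi)$. A tensor product of $M$ evaluation Verma modules at $\xi$ has $T(u)$ polynomial in $\zeta$, with $T_{ij}(\infty)=\delta_{ij}$. Its vacuum eigenvalues are $\lambda_k=\prod_{l=1}^M(1+\Lambda_{kl}\zeta)$, with arbitrary $\Lambda_{kl}$. We call it a *polynomial model*.

By interpolation, the values of all $\lambda_k$ at finitely many points can be prescribed arbitrarily. In particular, the Laurent polynomial in Lemma 4 is unique, and for $X=1$ it is (8).

If the $\lambda_k$ in a family with fixed $M$ converge coefficientwise, the $\Lambda_{kl}$ can be ordered so that they converge. The matrix entries of the coefficients of $T$ in PBW bases then converge as well. In this case we say that the models converge.

## 4. Proof of Theorem 1

Substitute (2) into (8). The signs multiply to $(-1)^{r_m(r_m-1)}=1$. We obtain $\mathbb C(\bar s)\mathbb B(\bar t)=\prod_\mu\kappa_\mu^{-r_\mu}\,\Sigma(\bar s|\bar t)$, where
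$$\Sigma(\bar s|\bar t)=\sum\Big(\prod_\mu\kappa_{\mu+1}^{\#\bar s^\mu_{\rm I}}\kappa_\mu^{\#\bar s^\mu_{\rm II}}\Big)\Gamma(\bar s_{\rm I},\bar s_{\rm II})\Gamma(\bar t_{\rm II},\bar t_{\rm I})\,Z(\bar s_{\rm I}|\bar t_{\rm I})Z(\bar t_{\rm II}|\bar s_{\rm II}).$$
Both $\Sigma$ and $H\det\mathcal N$ are regular in general position. So it suffices to prove the identity of rational functions
$$\Sigma=H\det\mathcal N.\tag{10}$$

Consider the following properties of a family of rational functions $\Phi(\bar s|\bar t)$, for generic nonempty $\bar s,\bar t$.

- **(A)** As a function of $z$, $\Phi(\bar s+z|\bar t)$ has poles only where a root of $\bar s+z$ meets a root of $\bar t$ of the same color.
- **(B)** In the notation of (9), $\Phi(\bar s|\bar t)\simeq g_{[\mu+1]}(t,s)\,K\,\Phi(\bar s'|\bar t')$, where
$$K=\kappa_{\mu+1}\Gamma(\bar t',w)\Gamma(w,\bar s')-\kappa_\mu\Gamma(\bar s',w)\Gamma(w,\bar t').$$
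- **(C)** $\Phi(\bar s+z|\bar t)\to0$ as $z\to\infty$.

Together with $\Phi(\emptyset|\emptyset)=1$, these properties determine $\Phi$. Indeed, by induction on $\#\bar t$, the difference of two solutions has no poles in $z$ and vanishes at infinity. Both sides of (10) equal $1$ for empty sets, so it remains to verify (A)–(C) for each.

### 4.1 The sum

The factors $\Gamma$ in $\Sigma$ do not depend on $z$. The function $Z(\bar s|\bar t)$ is the coefficient of $\alpha(\bar s)$ in (8). Hence Lemma 4 gives (C).

For (A), let $z_0$ be a value at which no two roots of the same color meet. Regard (8) as a multi-affine polynomial in the variables $\alpha_\mu(x)$, $x\in\bar s^\mu\cup\bar t^\mu$. Suppose that the highest pole order of its coefficients at $z_0$ is $d>0$.

Take any polynomial model in which all $\lambda_k$ are nonzero on $(\bar s+z_0)\cup\bar t$. By (7), $\mathbb C(\bar s+z)\mathbb B(\bar t)$ is regular at $z_0$. Multiplying (8) by $(z-z_0)^d$ and setting $z=z_0$ gives a nonzero polynomial that vanishes at the numbers $\alpha_\mu(x)$. But these numbers can take arbitrary nonzero values, since the roots of each color are distinct. This contradiction shows that $Z$ is regular at $z_0$, which proves (A).

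For (B), only partitions in which $s$ and $t$ carry the same label are singular. Apply (9) and use the multiplicativity of $\Gamma$ in each argument. The label I gives the first term of $K$, and the label II gives the second.

### 4.2 The determinant: property (A)

The numbers $\rho_k(x)$ do not depend on $z$. By (3) and (4), there are two kinds of unwanted poles. For generic roots they occur at distinct values of $z$. Below, $s$ denotes a shifted root.

*The case $s=t+c$.* The matrix $\mathcal N$ is singular only if $s$ and $t$ have the same color, or if $t\in\bar t^{a(k)}$ and $s\in\bar s^{b(k)}$ for some $k$. By (3), the polar part of every row is a multiple of $\eta_s-\eta_t$. The residue matrix therefore has rank at most one, and $\det\mathcal N$ has at most a simple pole. In both situations $H$ has a zero, which cancels it.

*The case $s=t+2c$, with $t\in\bar t^{a(k)}$ and $s\in\bar s^{b(k)}$.* Here $H$ has a simple pole and $\mathcal N$ is regular. We have $s^*=t^*$ and $\ell_k(s^*|\bar s)=\ell_k(t^*|\bar t)=0$. Hence $\phi_k(s^*)=0$, and the two rows $L_{k,s}$ and $L_{k,t}$ both equal $-y_k(s^*)$. So $\det\mathcal N$ vanishes.

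### 4.3 The determinant: property (B)

The product $H\det\mathcal N$ is symmetric in each $\bar s^\mu$ and each $\bar t^\mu$. This is clear for $\mu\ne m$. For $\mu=m$, both $V$ and $\det\mathcal N$ are antisymmetric. We may therefore assume that $s$ and $t$ are the last roots of color $\mu$.

The matrix $\mathcal N$ is regular at $s=t=w$, and we evaluate it there. Primes denote objects built from $\bar s',\bar t'$. Only the blocks $k=\mu,\mu+1$ involve $s$ or $t$. For these blocks put
$$\chi_k(u)=\begin{cases}f(w,u),&\mu=a(k),\\ f(u,w),&\mu=b(k),\end{cases}\qquad
\theta_k=\kappa_k\ell_k(w|\bar s')\eta_s-\ell_k(w|\bar t')\eta_t-y_k'(w).$$
Then
$$\phi_k=\chi_k\phi_k',\qquad y_k=\chi_ky_k'+(\chi_k-1)\theta_k.$$
The second identity holds because both sides have the same residues and vanish at infinity.

Block $k$ has exactly one form based at $s$ or $t$. For its base $v$ we have $\chi_k(v^*)=0$, so this form equals $\theta_k$. The other forms in the block are
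$$L_{k,v}=\chi_k(v^*)L'_{k,v}+(1-\chi_k(v^*))\theta_k.$$
Rows $(s,t)$ contain $(\theta_{\mu+1},\theta_\mu)$ if $\mu<m$, and $(\theta_\mu,\theta_{\mu+1})$ if $\mu\ge m$. Subtracting multiples of these two rows from the others makes the matrix block triangular. Thus
$$\det\mathcal N\big|_{s=t}=-(-1)^{[\mu+1]}\,W\,X_\mu X_{\mu+1}\det\mathcal N',\tag{11}$$
where
$$W=\kappa_{\mu+1}\ell_{\mu+1}(w|\bar s')\ell_\mu(w|\bar t')-\kappa_\mu\ell_\mu(w|\bar s')\ell_{\mu+1}(w|\bar t'),$$
and $X_k$ is the product of $\chi_k(v^*)$ over the other forms of block $k$.

Since $f(w,v+c)=1/f(v,w)$ and $f(v-c,w)=1/f(w,v)$, we have
$$X_k=\frac{f(w+c,\bar s^{b(k)})}{f(\bar t'^{\mu},w)}\ \text{ if }\mu=a(k),\qquad X_k=\frac{f(\bar t^{a(k)}+c,w)}{f(w,\bar s'^{\mu})}\ \text{ if }\mu=b(k).$$
If $\mu\neq m$, each case occurs once. If $\mu=m$, the first occurs twice.

Put $F(\bar x)=f_{[\mu+1]}(\bar x^{\mu+1},w)f_{[\mu]}(w,\bar x^{\mu-1})$. From (4),
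$$HX_\mu X_{\mu+1}\simeq-g(t,s)\frac{U\,H'}{F(\bar s')F(\bar t')}.\tag{12}$$
Here $U=1$ for $\mu\ne m$, while for $\mu=m$
$$U=\frac{f(w,\bar s'^m)}{f(\bar t'^m,w)}\,\frac V{V'}=\frac{(-1)^{r_m-1}}{h(\bar s'^m,w)\,h(\bar t'^m,w)}.$$

Finally, let $\bar x$ be $\bar s'$ or $\bar t'$. For $\mu\ne m$ the definitions give
$$\ell_\mu(w|\bar x)=F(\bar x)\Gamma(\bar x,w),\qquad \ell_{\mu+1}(w|\bar x)=F(\bar x)\Gamma(w,\bar x).$$
For $\mu=m$, the right-hand sides acquire the factors $h(\bar x^m,w)$ and $(-1)^{r_m-1}h(\bar x^m,w)$ respectively. In all cases $UW=F(\bar s')F(\bar t')K$. Combining this with (11) and (12) proves (B).

### 4.4 The determinant: property (C)

As $z\to\infty$, both $H$ and $\mathcal N$ have finite limits. In (3), the terms with one of $v,x$ in $\bar s$ and the other in $\bar t$ disappear. We show that the limiting rows are linearly dependent.

Suppose $r_m>0$. Then $\#\bar t+r_m$ forms are based in $\bar t$. In the limit they involve only the $\#\bar t$ variables $\eta_x$, $x\in\bar t$, so they are dependent.

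Suppose $r_m=0$, which includes the cases $m=0$ and $n=0$. Choose a maximal interval $\mu,\dots,\nu$ of colors that are all present. It does not contain $m$, so $[\mu]=[\nu+1]$. By the hypothesis on the twist, $\kappa_k=1$ for some $k\in\{\mu,\nu+1\}$.

Exactly one of the colors $k-1,k$ is present. Hence the bases of block $k$ form a single nonempty set $\bar v$, equal to $\bar t^{a(k)}$ or $\bar s^{b(k)}$. In the limit, this block consists of $\#\bar v$ forms in the $\#\bar v$ variables $\eta_x$, $x\in\bar v$. All of them vanish at $(1,\dots,1)$, so they are dependent.

This proves (10) and Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 Diagonal entries

Fix $p$, and take $\kappa_p=\varkappa$ and all other $\kappa_k=1$. Choose a polynomial model with the same values of the $\lambda_k$ at the roots and at $u$, except that $\lambda_p(s)$ is divided by $\varkappa$ for $s\in\bar s$. In this model $\bar s$ is $\kappa$-on-shell and $\bar t$ is on-shell. By (F2) and Theorem 1,
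$$(-1)^{[p]}(\varkappa-1)\,\mathbb C(\bar s)T_{pp}(u)\mathbb B(\bar t)=\big(\tau_\kappa(u|\bar s)-\tau(u|\bar t)\big)\varkappa^{-r_p}H\det\mathcal N.$$

By (3), the columns of $\mathcal N$ sum to $(\varkappa-1)\mathbf 1_p$. Hence $\det\mathcal N/(\varkappa-1)\to D_p$ as $\varkappa\to1$. By Lemma 4, the matrix element on the left tends to that of the original model. This proves (5) for $i=j=p$.

### 5.2 Sending a root to infinity

In a polynomial model, (1) gives
$$[E_\mu,T_{kl}(u)\}=(-1)^{[\mu]([k]+[l])+[k][l]}\big(\delta_{\mu l}T_{k,\mu+1}(u)-\delta_{\mu+1,k}T_{\mu l}(u)\big).\tag{13}$$
Let $\bar t_w$ be $\bar t$ with an additional last root $w$ of color $\mu$. Put $\sigma(w)=\frac wc\,h(\bar t^m,w)^{\delta_{\mu m}}$.

**Lemma 5.** *Suppose that polynomial models $\mathcal M_w$ converge to $\mathcal M_\infty$ as $w\to\infty$. Then $\sigma(w)\mathbb B(\bar t_w)$, computed in $\mathcal M_w$, tends to $E_\mu\mathbb B(\bar t)$, computed in $\mathcal M_\infty$.*

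*Proof.* We use induction on $\#\bar t$. Note that $\lambda_k(w)\to1$.

If $\mu$ is the smallest color in $\bar t_w$, apply (7) with $x_\mu=w$. The term $j=\mu+1$ gives the stated limit. The other terms contain the extra factor $g(x_{\mu+1},w)\to0$.

Otherwise the smallest color is some $q<\mu$. Expand both $\mathbb B(\bar t_w)$ and $\mathbb B(\bar t)$ by (7), with the same $x_q$. By (13),
$$E_\mu T_{qj}=\varepsilon_jT_{qj}E_\mu+(-1)^{[\mu]}\delta_{j\mu}T_{q,\mu+1},\tag{14}$$
where $\varepsilon_j=-1$ if $\mu=m<j$ and $\varepsilon_j=1$ otherwise. The terms of $\sigma(w)\mathbb B(\bar t_w)$ are of three types.

- Terms with $w\notin\bar x$ give, by induction, the first term of (14). For $\mu=m<j$, the sign comes from $g(w,x_m)h(x_m,w)\to-1$.
- Terms with $x_\mu=w$ and $j=\mu+1$ give the second term of (14), because $\sigma(w)\,g_{[\mu]}(w,x_{\mu-1})\,\gamma_\mu(\bar t^\mu,w)\to(-1)^{[\mu]}$.
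- Terms with $x_\mu=w$ and $j>\mu+1$ contain the further factor $g(x_{\mu+1},w)$ and tend to zero. ∎

Now let $\bar s,\bar t$ be on-shell in a given model, and fix $u$. We construct models in which $\bar s$ and $\bar t_w$ are exactly on-shell for all large $w$.

Adding $w$ multiplies the right-hand side of (2) for $t\in\bar t^\nu$ by a rational function $1+O(1/w)$. Multiply the value $\lambda_\nu(t)$ by this function. Keep all other values of the $\lambda_k$ on $\bar s\cup\bar t\cup\{u\}$ unchanged. Set $\lambda_k(w)=1$ for $k\ne\mu$, and let $\lambda_\mu(w)$ be the right-hand side of (2) for $w$. This is also a rational function $1+O(1/w)$.

Interpolate the polynomials $(\lambda_k-1)/\zeta$ from these data. The prescribed values converge as $w\to\infty$. The nodes converge to distinct limits, with $\zeta(w)\to0$. We therefore obtain convergent polynomial models $\mathcal M_w\to\mathcal M_\infty$.

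On $\bar s\cup\bar t\cup\{u\}$, the model $\mathcal M_\infty$ has the original values of the $\lambda_k$. By Lemma 4, we may compute the form factor in $\mathcal M_\infty$.

### 5.3 Induction on $j-i$

Every pair $i<j$ falls into at least one of the following cases.

| Case | Color $\mu$ of $w$ | Previous entry $(i',j')$ | Block $k$ of row $w$ |
|---|---|---|---|
| (a) $i<m$ | $i$ | $(i+1,j)$ | $i$ |
| (b) $j>m+1$ | $j-1$ | $(i,j-1)$ | $j$ |
| (c) $(i,j)=(m,m+1)$ | $m$ | $(m,m)$ | $m+1$ |

Put $\epsilon=1$ in cases (a) and (b), and $\epsilon=-1$ in case (c). By (13), $[E_\mu,T_{i'j'}(u)]=-\epsilon\,T_{ij}(u)$. So (F3) and Lemma 5 give
$$\mathbb C(\bar s)T_{ij}(u)\mathbb B(\bar t)=\epsilon\lim_{w\to\infty}\sigma(w)\,\mathbb C(\bar s)T_{i'j'}(u)\mathbb B(\bar t_w).$$
The induction hypothesis applies in $\mathcal M_w$, and $\tau(u|\bar t_w)\to\tau(u|\bar t)$. It remains to check that the expressions in (5) satisfy
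$$\mathfrak F_{ij}(\bar s|\bar t)=\epsilon\lim_{w\to\infty}\sigma(w)\,\mathfrak F_{i'j'}(\bar s|\bar t_w).\tag{15}$$

In each case, $\#\bar s^{a(k)}=\#\bar t^{a(k)}+1$ and $\#\bar s^{b(k)}=\#\bar t^{b(k)}$. Expanding $\phi_k$ at infinity gives $\sum_x\rho_k(x)=-c$ for the pair $(\bar s,\bar t)$. By (3), the matrix $\mathcal N(\bar s|\bar t_w)$ therefore behaves as follows.

- Its $(w,w)$ entry is $-c/w+O(w^{-2})$.
- Column $w$, and all forms based at $w$, are $O(1/w)$.
- All other entries tend to those of $\mathcal N(\bar s|\bar t)$.

If a column is to be replaced by $\mathbf 1_p$, choose a column other than $w$. The entry of $\mathbf 1_p$ in row $w$ is zero, because $p\ne k$. Now multiply row $w$ by $w/c$. The matrix then has a finite limit, in which the only nonzero entry of column $w$ is the diagonal entry $-1$.

In cases (a) and (b), $w/c$ times the previous determinant thus tends to minus the required determinant. Also $H(\bar s|\bar t_w)\to-H(\bar s|\bar t)$. This proves (15) in these cases.

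In case (c), replace the column of the last root $s$ of $\bar s^m$ by $\mathbf 1_m$. Row $s$ holds the form $L_{m,w}$, so after the replacement it tends to the unit row with $1$ on the diagonal. Hence $\frac wcD_m(\bar s|\bar t_w)\to-D_\circ(\bar s|\bar t)$. The factor $V$ acquires $g(w,\bar t^m)$, so
$$h(\bar t^m,w)H(\bar s|\bar t_w)\to(-1)^{\#\bar t^m+1}H(\bar s|\bar t).$$
Since $\#\bar s^m=\#\bar t^m+1$, this proves (15) in case (c), and hence (5).

Finally, apply $\Psi$ to $\mathbb C(\bar s)T_{ij}(u)\mathbb B(\bar t)$. For $i\le j$ we have $\Psi T_{ij}=T_{ji}$. Put $\pi=[i]+[j]$, $r=\#\bar t^m$ and $r'=\#\bar s^m$, so that $r'\equiv r+\pi\pmod 2$. By (F1), the resulting sign has exponent $\pi(r+r')+rr'+r'\equiv\pi r\pmod 2$. This is (6). ∎

## 6. Proof of Corollary 3

We may assume that the roots are generic. Let $P_\mu$ and $Q_\mu$ be the monic polynomials with roots $\bar s^\mu$ and $\bar t^\mu$. Write $Y^\pm(u)=Y(u\pm c)$. For block $k$, with $a=a(k)$ and $b=b(k)$, put
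$$\psi_k=\frac{P_aQ_b-Q_aP_b}{Q_a^-P_b^+},\qquad A_k=\frac{P_aQ_b^+}{Q_aP_b^+},\qquad G_\mu=\frac{P_\mu Q_\mu^+}{P_\mu^+Q_\mu}.$$
Since $\phi_k=\frac{P_a^-P_b^+}{P_aP_b}-\frac{Q_a^-Q_b^+}{Q_aQ_b}$, multiplying out gives
$$\psi_k\phi_k=A_k^--A_k+G_b-G_a^-.$$

The poles of $\psi_k$ are the points $v^*$ of block $k$. Let $\omega_{k,v}=(-1)^{[k]}\operatorname{Res}_{v^*}\psi_k$. Since $\psi_k=(d_a-d_b)/u+O(u^{-2})$, we have $\sum_v\omega_{k,v}=e_k$.

Define $R(Y)=\sum_x\eta_x\sum_{l\in\mathbb Z}\operatorname{Res}_{x+lc}Y$, so that $R(Y^-)=R(Y)$. The residue theorem for $\psi_ky_k=O(u^{-2})$ gives
$$\sum_v\omega_{k,v}L_{k,v}=(-1)^{[k]}R(\psi_k\phi_k)=R(G_{k-1})-R(G_k).$$
Summing over $k$ and using $G_0=G_N=1$, we get $\omega\mathcal N=0$.

The row vector $\omega$ is nonzero for generic roots, and it also annihilates $e_q\mathbf 1_p-e_p\mathbf 1_q$. Replacing a column of $\mathcal N$ by this vector therefore gives a singular matrix. Thus $e_qD_p=e_pD_q$, which is the claim. ∎

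## 7. An example and the scope of the results

Identity (10) can be tested by hand. Take $\mathfrak{gl}(2|2)$, $c=1$ and one root of each color:
$$\bar s=(0;1;3),\qquad \bar t=(2;5;10),\qquad \kappa=(1,2,3,1).$$
Both sides of (10) are regular at this point. One finds $H=-2025/1568$ and $\det\mathcal N=-49/2025$. Their product is $1/32$, which is also the value of the eight-term sum $\Sigma$.

In chains where the quantum inverse problem is solved [16], local operators are products of one entry $T_{ij}$ and transfer matrices. Theorem 2 then gives their form factors as well.

The results concern the rational $R$-matrix in the standard grading. States that share a root are not treated here, since their form factors also depend on derivatives of the $\alpha_\mu$. Expectation values in a single state follow from the norm formula [4] by the argument of [1, §4]. For $m+n\le3$, our matrices are about twice as large as those of [1, 5, 6].

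## References

HLPRS stands for A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy and N. A. Slavnov.

1. HLPRS, *Form factors of the monodromy matrix entries in gl(2|1)-invariant integrable models*, arXiv:1607.04978.
2. HLPRS, *Scalar products of Bethe vectors in models with gl(2|1) symmetry 2. Determinant representation*, arXiv:1606.03573.
3. HLPRS, *Scalar products of Bethe vectors in the models with gl(m|n) symmetry*, arXiv:1704.08173.
4. HLPRS, *Norm of Bethe vectors in models with gl(m|n) symmetry*, arXiv:1705.09219.
5. N. A. Slavnov, *Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz*, Theor. Math. Phys. 79 (1989) 502.
6. S. Belliard, S. Pakuliak, E. Ragoucy, N. A. Slavnov, arXiv:1207.0956; *Form factors in SU(3)-invariant integrable models*, arXiv:1211.3968.
7. S. Pakuliak, E. Ragoucy, N. A. Slavnov, arXiv:1312.1488; arXiv:1406.5125; *Zero modes method and form factors in quantum integrable models*, arXiv:1412.6037.
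8. N. A. Slavnov, *Scalar products in GL(3)-based models with trigonometric R-matrix. Determinant representation*, arXiv:1501.06253.
9. S. Pakuliak, E. Ragoucy, N. Slavnov, *Nested Algebraic Bethe Ansatz in integrable models: recent results*, SciPost Phys. Lect. Notes 6 (2018), arXiv:1803.00103.
10. N. Gromov, F. Levkovich-Maslyuk, P. Ryan, *Determinant form of correlators in high rank integrable spin chains via separation of variables*, arXiv:2011.08229; N. Gromov, N. Primi, P. Ryan, *Form-factors and complete basis of observables via separation of variables for higher rank spin chains*, arXiv:2202.01591.
11. HLPRS, arXiv:1611.09620; *Actions of the monodromy matrix elements onto gl(m|n)-invariant Bethe vectors*, arXiv:2005.09249.
12. K. Lu, *On Bethe eigenvectors and higher transfer matrices for supersymmetric spin chains*, arXiv:2209.14416.
13. V. E. Korepin, *Calculation of norms of Bethe wave functions*, Commun. Math. Phys. 86 (1982) 391.
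14. I. Kostov, Y. Matsuo, *Inner products of Bethe states as partial domain wall partition functions*, arXiv:1207.2562.
15. R. Britto, F. Cachazo, B. Feng, E. Witten, *Direct proof of tree-level recursion relation in Yang–Mills theory*, arXiv:hep-th/0501052.
16. F. Göhmann, V. E. Korepin, *Solution of the quantum inverse problem*, J. Phys. A 33 (2000) 1199.
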